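\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\ex}{\mathbf{e}_1}
\newcommand{\br}{\boldsymbol{\rho}}

\begin{document}
\title{Traveling Fronts for the Reactive Boussinesq Equations in Arbitrary Three-dimensional Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct traveling fronts for the reactive Navier-Stokes-Boussinesq equations in a three-dimensional channel with no-slip walls, for every smooth bounded cross-section and all Rayleigh, Prandtl and Lewis numbers. This removes the thinness condition in the theorem of Lewicka and Mucha, as well as the restriction to unit Lewis number. The proof controls the front speed by a stream function of the flow instead of its maximal velocity.
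\end{abstract}

\section{Introduction}
A flame in a tube heats the gas behind it, the hot gas rises, and the resulting flow distorts and accelerates the flame. Traveling fronts are the simplest solutions in which these effects balance. Their construction depends on an \textit{a priori} bound for the speed. Such a bound is delicate, because the flow that drives the front is created by the front itself.

In this article we obtain this bound for the reactive Boussinesq equations in a channel $D=\R\times\Omega$. Here $\Omega\subset\R^n$ is a smooth bounded domain, with $n=2$ (the main case) or $n=1$. We write points as $(x,y)\in\R\times\Omega$ and denote by $\ex$ the direction of the axis. In a frame moving with speed $c$, the temperature $T$ and the fuel concentration $Y$ satisfy
\begin{equation}\label{eq-TY}
\begin{cases}
-cT_x+\bu\cdot\nabla T-\Delta T=f(T,Y),\\
-cY_x+\bu\cdot\nabla Y-d\Delta Y=-f(T,Y),\\
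\partial_nT=\partial_nY=0\quad\text{on }\partial D,
\end{cases}
\end{equation}
and the velocity $\bu$ and the pressure $p$ satisfy
\begin{equation}\label{eq-NS}
\begin{cases}
-c\bu_x+(\bu\cdot\nabla)\bu-\nu\Delta\bu+\nabla p=T\br,\\
\operatorname{div}\bu=0,\qquad \bu=0\quad\text{on }\partial D.
\end{cases}
\end{equation}
The constants $1/d>0$ and $\nu>0$ are the Lewis and Prandtl numbers. The buoyancy vector $\br=(\rho_1,\br')\in\R\times\R^n$ is constant, and its length is proportional to the Rayleigh number. The reaction rate $f:[0,\infty)\times[0,1]\to[0,\infty)$ is locally Lipschitz, and for some $\theta_0\in[0,1)$ and $M>0$,
\begin{equation}\label{hyp-f}
f(T,Y)\le MT,\qquad f(T,Y)>0\iff T>\theta_0\ \text{and}\ Y>0.
\end{equation}
The case $\theta_0>0$ is that of an ignition temperature. The case $\theta_0=0$ includes the KPP rate $YT$ and the Arrhenius rate $Ye^{-E/T}$.

By a \textit{front} with speed $c>0$ and final temperature $\theta>0$ we mean a classical solution with $T,Y,\bu$ bounded in $C^2(\overline D)$, $T\ge0$ and $0\le Y\le1$, such that, uniformly in $y$,
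\begin{equation}\label{limits}
\lim_{x\to+\infty}(T,Y)=(0,1),\qquad \lim_{x\to-\infty}(T,Y)=(\theta,1-\theta),
\end{equation}
and $\bu\to0$ as $|x|\to\infty$. Our main result is the following.

\begin{theorem}\label{th-main}
Let $\Omega$, $\nu$, $d$ and $\br$ be arbitrary, and let $f$ satisfy \eqref{hyp-f}. There is a constant $C_\Omega$, depending only on $\Omega$, for which the following holds with
\[
\gamma=\frac{(1+|1-d|)^2}{2d},\qquad K=C_\Omega\gamma\frac{|\br|^2}{\nu^2},\qquad c^*=2MK+2\sqrt{M^2K^2+M}.
\]
\begin{itemize}
\item[(a)] If $\theta_0>0$, the system \eqref{eq-TY}, \eqref{eq-NS} has a front with $0<c\le c^*$ and $\theta\in(0,\theta_0]\cup\{1\}$.
\item[(b)] If $\theta_0=0$, it has a front with $\theta=1$ for every speed $c\ge c^*$.
\end{itemize}
These fronts satisfy $\bu\in H^1(D)$ and $\nabla T,\nabla Y\in L^2(D)$. If $\br'\ne0$, then $(T,Y)$ is not a function of $x$ alone. Finally, there is $k_\Omega>0$, depending only on $\Omega$, such that $\theta=1$ in (a) whenever
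\begin{equation}\label{burn}
f(T,Y)\le\frac{k_\Omega}{\gamma(1+K)}\,(T-\theta_0)_+^2 .
\end{equation}
\end{theorem}

Earlier work on fronts for this system concerns $d=1$, where $Y=1-T$ and \eqref{eq-TY} is a single equation. In two dimensions, bounds on the burning rate were obtained by Constantin, Kiselev and Ryzhik \cite{CKR}. Non-planar fronts in an inclined strip were constructed for all values of the parameters by Berestycki, Constantin and Ryzhik \cite{BCR} with stress-free walls, and by Constantin, Lewicka and Ryzhik \cite{CLR} with no-slip walls. In higher dimensions Lewicka \cite{L} treated a Stokes model for the fluid. The closest result to ours is due to Lewicka and Mucha \cite{LM}. They constructed ignition fronts in three dimensions when the term $(\bu\cdot\nabla)\bu$ is dropped, or when the channel is thin, in the sense of an explicit smallness condition relating $\Omega$, $\nu$ and $\br$. Existence for the full equations in a general channel was left open, and to our knowledge it has remained so.

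Theorem \ref{th-main} settles this problem. It also covers every Lewis number, which appears to be new even in two dimensions. The bound $c^*\le2\sqrt M+4MK$ is explicit, and it reduces to the classical KPP speed $2\sqrt M$ when $\br=0$.

The same proof applies to the thermo-diffusive model, in which the flow is a prescribed shear.

\begin{theorem}\label{th-shear}
Let $\bu=U(y)\ex$, where $U\in C^2(\overline\Omega)$ has mean zero. Let $d>0$ be arbitrary and let $f$ satisfy \eqref{hyp-f}. Put $c^*=2\sqrt{M(1+S^2\|U\|_{L^2(\Omega)}^2)}$, with $S=S(\Omega)$ as in \eqref{sobolev} below. Then statements (a) and (b) of Theorem \ref{th-main} hold for the system \eqref{eq-TY} alone, with the requirement $\bu\to0$ omitted.
\end{theorem}

For this model, planar fronts with arbitrary Lewis number go back to \cite{BNS}. Fronts in shear flows are known for $d=1$ \cite{BLL,BN}, for $d$ close to $1$ \cite{Du}, and for all $d$ when the rate is of KPP type \cite{HR}. In the last case \cite{HR} also identifies the minimal speed, which we do not attempt.

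Let us comment on the statements. The alternative $\theta\in(0,\theta_0]\cup\{1\}$ in (a) is the same as in \cite{BCR,CLR,LM}. It allows a wave that leaves unburnt fuel behind it. As in those papers, we exclude this only under an additional condition on $f$, and we do not claim $\theta=1$ for every ignition rate.

The scalar model of \cite{LM} is a special case of ours. Let $f_0$ be Lipschitz, positive on $(\theta_0,1)$ and zero elsewhere. With $s=(T-\theta_0)_+$, set
\[
f(T,Y)=\frac{s+Y}{1-\theta_0}\,f_0\Big(\theta_0+\frac{(1-\theta_0)s}{s+Y}\Big),
\]
and $f=0$ if $s=Y=0$. Then \eqref{hyp-f} holds and $f(T,1-T)=f_0(T)$. For $d=1$ our fronts satisfy $T+Y=1$, and \eqref{burn} is needed only on this line.

The strategy is as follows. The energy estimates give $\|\nabla T\|_{L^2}^2\lesssim c$ and $\|\nabla\bu\|_{L^2}\lesssim\|\nabla T\|_{L^2}$. In the earlier works one then bounds $c$ in terms of $\|\bu\|_{L^\infty}$. In three dimensions this loop closes only if a certain constant is small, which is the origin of the thinness condition.

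We use instead an observation of Lei, Ren and Zhang \cite{LRZ}, made in their proof of a Liouville theorem for axi-symmetric flows on $\R^2\times\mathbb T^1$. An incompressible flow has a stream function whose oscillation in a compact direction is controlled. If the equation is tested with weights that depend only on the unbounded variables, the drift therefore acts like an extra diffusion. Here $\Omega$ plays the role of $\mathbb T^1$. The size $\beta$ of the stream function is controlled by the \textit{energy} of the flow, so that $\beta^2\le Kc$. An exponentially weighted estimate in the manner of Davies \cite{Da} gives $c^2\le4M(1+\beta^2)$. These two inequalities bound $c$ with no smallness assumption.

The approximation by finite channels, the normalization at $x=0$ and the use of degree theory follow \cite{BNS,BCR}. The energy estimate for $\bu$ is that of \cite{CLR,LM}. For prescribed flows, the link between front speeds and effective diffusivity is well known, see \cite{RZ}.

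The proof has three steps. In Section 2 we prove the weighted inequality that bounds the speed from above. In Section 3 we estimate $T+Y-1$, which replaces the maximum principle available for $d=1$ and bounds the speed from below. In Section 4 we solve the problem in finite channels and pass to the limit.

\section{Weighted Energy Inequality}
We work in $D_a=(-a,a)\times\Omega$ with $a\ge3$, and assume $0\in\Omega$. Unless indicated otherwise, integrals and the $L^2$ norm $\|\cdot\|$ are taken over $D_a$. We write
\[
\bar h(x)=\frac1{|\Omega|}\int_\Omega h(x,y)\,dy,\qquad \tilde h=h-\bar h,
\]
and use the spaces
\begin{align*}
H_a&=\{\varphi\in H^1(D_a):\ \varphi=0\text{ at }x=-a\},\\
\mathcal U_a&=\Big\{\bu\in L^4(D_a):\ \int\bu\cdot\nabla\varphi=0\ \text{ for all }\varphi\in W^{1,4/3}(D_a)\Big\},\\
\mathcal V_a&=\{\bu\in H_0^1(D_a):\ \operatorname{div}\bu=0\}\subset\mathcal U_a .
\end{align*}
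Products of two $H^1$ functions lie in $W^{1,3/2}(D_a)$, so they are admissible in the definition of $\mathcal U_a$.

Taking $\varphi=\varphi(x)$ shows that every $\bu\in\mathcal U_a$ has $\bar u_1=0$. Since $n\le2$, we have the Sobolev-Poincar\'e inequality
\begin{equation}\label{sobolev}
\|\tilde h\|_{L^2(\Omega)}\le S\|\nabla_yh\|_{L^1(\Omega)} .
\end{equation}
Define
\[
\beta(\bu)=S\operatorname*{ess\,sup}_{|x|<a}\|u_1(x,\cdot)\|_{L^2(\Omega)} .
\]
For almost every $x$ we then have $|\int_\Omega u_1h\,dy|\le\beta(\bu)\|\nabla_yh\|_{L^1(\Omega)}$. By the Hahn-Banach theorem, there is a stream function $A(x,\cdot):\Omega\to\R^n$ with
\[
\int_\Omega u_1h\,dy=-\int_\Omega A\cdot\nabla_yh\,dy,\qquad |A|\le\beta(\bu).
\]
We use this in the form
\begin{equation}\label{stream}
\Big|\int_\Omega u_1h^2\,dy\Big|\le2\beta(\bu)\|h\|_{L^2(\Omega)}\|\nabla_yh\|_{L^2(\Omega)},\qquad h\in H^1(\Omega).
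\end{equation}

Extend $f$ to $\R^2$ by $f(T,Y)=f(T_+,\min\{Y_+,1\})$, and put
\[
Z=1-Y,\qquad V=T-Z=T+Y-1 .
\]
Let $c\ge0$, $\varepsilon\in[0,1]$, $\bu\in\mathcal U_a$, and let $m=m(x)$ be measurable with $0\le m\le1$. The truncated problem is to find $T,Z\in1+H_a$ such that, for all $\varphi\in H_a$,
\begin{equation}\label{trunc}
\begin{aligned}
\int\big(\nabla T+c(T-\varepsilon)\ex-T\bu\big)\cdot\nabla\varphi&=\int F\varphi,\\
\int\big(d\nabla Z+c(Z-\varepsilon)\ex-Z\bu\big)\cdot\nabla\varphi&=\int F\varphi,
\end{aligned}
\qquad F=mf(T,Y).
\end{equation}
For $m=1$ this is \eqref{eq-TY}, with the burnt state imposed at $x=-a$ and the total fluxes prescribed at $x=a$. Subtracting the two equations gives
\begin{equation}\label{eq-V}
\int\big(\nabla V+(1-d)\nabla Z+cV\ex-V\bu\big)\cdot\nabla\varphi=0 .
\end{equation}
Taking $\varphi=\varphi(x)$ in \eqref{trunc} shows that the fluxes
\[
J_T=\bar T'+c\bar T-\overline{u_1\tilde T},\qquad J_Z=d\bar Z'+c\bar Z-\overline{u_1\tilde Z}
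\]
satisfy
\begin{equation}\label{flux}
J_T(x)=J_Z(x)=c\varepsilon+\int_x^a\bar F(s)\,ds .
\end{equation}

\begin{lemma}\label{lem-energy}
Every solution of \eqref{trunc} satisfies $T\ge0$, $0\le Z\le1$, and
\begin{equation}\label{energy}
\int F\le c|\Omega|,\qquad
\max\big\{\|\nabla T\|^2,\|\nabla Z\|^2,\|\nabla V\|^2\big\}\le\gamma(1-\varepsilon)^2c|\Omega| .
\end{equation}
In particular, $T\equiv1$ if $c=0$ or $\varepsilon=1$. If $d=1$, then $V\equiv0$.
\end{lemma}

\begin{proof}
Let $(W,\kappa)$ be $(T,1)$ or $(Z,d)$. Let $h$ be nondecreasing, Lipschitz and piecewise linear with $h(1)=0$, and put $H(s)=\int_1^s(r-\varepsilon)h'(r)\,dr$. Test \eqref{trunc} with $h(W)$. The term containing $\bu$ vanishes, since $W\nabla h(W)$ is a gradient. Thus
\begin{equation}\label{renorm}
\kappa\int h'(W)|\nabla W|^2+c\int_{\{x=a\}}H(W)\,dy=\int Fh(W).
\end{equation}
For $h(s)=\min\{s,0\}$ we have $H\ge0$ and $Fh(W)\le0$, so $W\ge0$. For $h(s)=(s-1)_+$ and $W=Z$ we have $H\ge0$ and $Fh(Z)=0$, so $Z\le1$. For $h(s)=s-1$ we have $H\ge-(1-\varepsilon)^2/2$, so
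\[
d\|\nabla Z\|^2\le\tfrac12(1-\varepsilon)^2c|\Omega| .
\]
For $h(s)=-\min\{(1-s)_+/\delta,1\}$ we have $H\ge-1$ on $[0,1]$, so
\[
\int F\min\{Y/\delta,1\}\le c|\Omega| .
\]
As $F=0$ where $Y=0$, letting $\delta\to0$ gives the bound for $\int F$. Finally, \eqref{eq-V} with $\varphi=V$ reads
\[
\|\nabla V\|^2+\frac c2\int_{\{x=a\}}V^2\,dy=-(1-d)\int\nabla Z\cdot\nabla V .
\]
Hence $\|\nabla V\|\le|1-d|\,\|\nabla Z\|$, and the rest follows from $T=Z+V$.
\end{proof}

The truncated fluid equation asks for $\bu\in\mathcal V_a$ with
\begin{equation}\label{trunc-u}
\nu\int\nabla\bu:\nabla\bv+\int\big(-c\bu_x+(\bu\cdot\nabla)\bu\big)\cdot\bv=\int T\br\cdot\bv,\qquad\bv\in\mathcal V_a .
\end{equation}

\begin{lemma}\label{lem-fluid}
If the constant $C_\Omega$ in the definition of $K$ is large enough, every solution of \eqref{trunc}, \eqref{trunc-u} satisfies
\begin{equation}\label{fluid}
\|\bu\|_{H^1(D_a)}^2\le Kc,\qquad\beta(\bu)^2\le Kc .
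\end{equation}
\end{lemma}

\begin{proof}
With $\Pi=\rho_1\int_0^x\bar T\,ds+\bar T(x)\,\br'\cdot y$ we have
\begin{equation}\label{force}
T\br=\nabla\Pi+\bh,\qquad \bh=\tilde T\br-\bar T'\,(\br'\cdot y)\,\ex .
\end{equation}
The Poincar\'e inequality in $\Omega$ gives $\|\bh\|\le C|\br|\,\|\nabla T\|$ and $\|\bu\|\le C\|\nabla\bu\|$, with $C=C(\Omega)$. Taking $\bv=\bu$ in \eqref{trunc-u} gives $\nu\|\nabla\bu\|^2=\int\bh\cdot\bu$, and so
\[
\|\bu\|_{H^1(D_a)}\le C\nu^{-1}|\br|\,\|\nabla T\| .
\]
Moreover, $\|u_1(x,\cdot)\|_{L^2(\Omega)}^2\le2\|\bu\|\,\|\bu_x\|$ for every $x$. Now apply \eqref{energy}.
\end{proof}

The next lemma is the main estimate. It shows that if $c$ is too large, the hot region stays at the left end of the channel.

\begin{lemma}\label{lem-weight}
Let $(T,Z)$ solve \eqref{trunc} with $\varepsilon=0$ and $\beta(\bu)\le B$. Put $\lambda=\frac{c}{2(1+B^2)}$. Then
\begin{equation}\label{weighted}
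\Big(\frac{c^2}{4(1+B^2)}-M\Big)\int e^{2\lambda(x+a)}T^2\le\frac{c|\Omega|}2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $w=e^{2\lambda(x+a)}$, and test the first equation of \eqref{trunc} with $wT-1\in H_a$. We have
\begin{align*}
c\int T\,\partial_x(wT)&=c\lambda\int wT^2+\frac c2\int_{\{x=a\}}wT^2\,dy-\frac{c|\Omega|}2,\\
\int T\bu\cdot\nabla(wT)&=\lambda\int wu_1T^2,\\
\int F(wT-1)&\le M\int wT^2 .
\end{align*}
Therefore
\begin{equation}\label{weighted-a}
\int w|\nabla T|^2+(c\lambda-M)\int wT^2\le\frac{c|\Omega|}2+\int w\big(\lambda u_1T^2-2\lambda TT_x\big).
\end{equation}
Since $w$ depends only on $x$, we can use \eqref{stream} on each cross-section. With norms taken in $L^2(\Omega)$,
\begin{align*}
\int_\Omega\big(\lambda u_1T^2-2\lambda TT_x\big)\,dy&\le2\lambda\|T\|\big(B\|\nabla_yT\|+\|T_x\|\big)\\
&\le\|\nabla T\|^2+\lambda^2(1+B^2)\|T\|^2 .
\end{align*}
Insert this in \eqref{weighted-a} and note that $c\lambda-\lambda^2(1+B^2)=\frac{c^2}{4(1+B^2)}$.
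\end{proof}

\section{Estimates for $T+Y-1$}
When $d\ne1$, the function $V=T+Y-1$ does not vanish, and the maximum principle gives no upper bound for $T$. We now show that $V$ is bounded on average, and small where the fuel is exhausted. The drift is again handled by \eqref{stream}. In this section we assume
\begin{equation}\label{C0}
c\le C_0,\qquad\beta(\bu)\le C_0 .
\end{equation}
Constants $C$ depend only on $\Omega$, $d$, $M$ and $C_0$. In particular they are independent of $a$ and stay bounded as $c\to0$.

\begin{lemma}\label{lem-window}
Let $(T,Z)$ solve \eqref{trunc}, and let $I\subset(-a,a)$ be an interval of length $\ell\ge1$. Then
\begin{equation}\label{window}
\frac1\ell\int_I\bar V^2\,dx\le\frac C\ell\int_I\bar Y\,dx+\frac C\ell .
\end{equation}
\end{lemma}

\begin{proof}
If $c=0$, then $V=0$. Assume $c>0$. Let $w(x)$ be the continuous function that equals $1$ to the left of $I$, equals $0$ to the right of $I$, and is linear on $I$. For $W\in\{Y,V\}\subset H_a$ set
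\[
\varphi_W=wW-\int_{-a}^xw'\bar W\,ds\in H_a,\qquad\text{so that}\qquad\nabla\varphi_W=w\nabla W+w'\tilde W\ex .
\]
The function $wW^2$ vanishes at $x=\pm a$, and $W\tilde W-\frac12W^2=\frac12(\tilde W^2-\bar W^2)$. Integrating by parts and using $\bar u_1=0$, we get
\begin{align}
\int W(c\ex-\bu)\cdot\nabla\varphi_W&=\int w'(c-u_1)\Big(W\tilde W-\frac12W^2\Big)\nonumber\\
&=\frac{c|\Omega|}{2\ell}\int_I\bar W^2\,dx-\frac1{2\ell}\int_{I\times\Omega}(c-u_1)\tilde W^2\nonumber\\
&\ge\frac{c|\Omega|}{2\ell}\int_I\bar W^2\,dx-\frac{Cc}\ell .\label{window-a}
\end{align}
In the last step we used \eqref{stream} with $h=\tilde W$, the Poincar\'e inequality in $\Omega$, and \eqref{energy}. The last two facts also give
\begin{equation}\label{window-b}
\int|w'|\,\big(|Y_x|+|V_x|\big)\,|\tilde W|\le\frac{Cc}\ell .
\end{equation}

In terms of $Y$, the second equation of \eqref{trunc} is
\[
\int\big(d\nabla Y+cY\ex-Y\bu\big)\cdot\nabla\varphi=c(1-\varepsilon)\int_{\{x=a\}}\varphi\,dy-\int F\varphi .
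\]
We take $\varphi=\varphi_Y$. This function is nonnegative and equals $\ell^{-1}\int_I\bar Y\,dx$ at $x=a$. By \eqref{window-a} and \eqref{window-b},
\begin{equation}\label{window-c}
d\int w|\nabla Y|^2\le\frac{c|\Omega|}\ell\int_I\bar Y\,dx+\frac{Cc}\ell .
\end{equation}
Next we take $\varphi=\varphi_V$ in \eqref{eq-V}. Since $\nabla Z=-\nabla Y$, the same two estimates give
\begin{align*}
\frac{c|\Omega|}{2\ell}\int_I\bar V^2\,dx&\le\int w\big((1-d)\nabla Y\cdot\nabla V-|\nabla V|^2\big)+\frac{Cc}\ell\\
&\le\frac{(1-d)^2}4\int w|\nabla Y|^2+\frac{Cc}\ell .
\end{align*}
Insert \eqref{window-c} and divide by $c$.
\end{proof}

We draw two consequences. The first is compactness away from the ends of the channel. Write $Q_r(x_0)=(x_0-r,x_0+r)\times\Omega$.

\begin{lemma}\label{lem-local}
Let $(T,Z)$ solve \eqref{trunc}, let $|x_0|\le a-2$, and suppose $\|\bu\|_{L^6(Q_2(x_0))}\le C_0$. Then $T$ and $Z$ are bounded by $C$ in $W^{2,3}(Q_1(x_0))$, and hence in $C^{1/2}(\overline{Q_1(x_0)})$.
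\end{lemma}

\begin{proof}
By \eqref{window} with $\ell=1$, together with \eqref{energy} and $0\le Z\le1$, the functions $T$ and $Z$ are bounded in $H^1(Q_2(x_0))$. Hence $F\le MT$ is bounded in $L^6(Q_2(x_0))$. With $(W,\kappa)$ as in the proof of Lemma \ref{lem-energy},
\[
-\kappa\Delta W=F+cW_x-\bu\cdot\nabla W,\qquad\partial_nW=0\ \text{ on the wall}.
\]
We apply the local $L^q$ estimates for the Neumann problem \cite{ADN} three times, on shrinking cylinders. The right-hand side is bounded in $L^{3/2}$, so $\nabla W$ is bounded in $L^3$. The right-hand side is then bounded in $L^2$, so $\nabla W$ is bounded in $L^6$. Finally the right-hand side is bounded in $L^3$, which gives the claim.
\end{proof}

The second consequence is that an ignition front cannot be arbitrarily slow.

\begin{lemma}\label{lem-lower}
Let $(T_k,Z_k)$ solve \eqref{trunc} with $m\equiv1$, lengths $a_k\to\infty$, and speeds $c_k$ and flows $\bu_k$ satisfying \eqref{C0}. If $\bar T_k(0)\le\theta_0$ for all $k$, then $\liminf c_k>0$.
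\end{lemma}

\begin{proof}
Suppose that $c_k\to0$ along a subsequence. Let $\theta_1=(1+\theta_0)/2$. Since $\bar T_k(-a_k)=1$, there is $x_k\in(-a_k,0)$ with $\bar T_k(x_k)=\theta_1$. By \eqref{energy}, the gradients of $T_k$ and $Y_k$ tend to zero in $L^2$. After passing to a further subsequence,
\[
(T_k,Y_k)(x_k+\cdot,\cdot)\to(\theta_1,Y_\infty)\quad\text{in }H^1((0,\ell)\times\Omega)\text{ for every }\ell,
\]
where $Y_\infty\in[0,1]$ is a constant. As $\int f(T_k,Y_k)\le c_k|\Omega|\to0$, we have $f(\theta_1,Y_\infty)=0$. Thus $Y_\infty=0$ by \eqref{hyp-f}. Now \eqref{window} with $I=(x_k,x_k+\ell)$ gives $(1-\theta_1)^2\le C/\ell$ in the limit. This is false for large $\ell$.
\end{proof}

\section{Construction of the Fronts}
We prove both theorems together. For Theorem \ref{th-main}, the \textit{approximate problem} consists of \eqref{trunc} and \eqref{trunc-u}, and we put $B(c)=\sqrt{Kc}$.

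For Theorem \ref{th-shear}, it consists of \eqref{trunc} with a fixed flow. Let $\Delta_yL=U$ in $\Omega$ and $\partial_nL=0$ on $\partial\Omega$. Let $\chi(x)$ be a smooth cut-off function with $0\le\chi\le1$, $|\chi'|\le2$, $\chi=1$ for $|x|\le a-1$, and $\chi(\pm a)=0$. We take
\[
\bu=\bu^a:=(\chi U,-\chi'\nabla_yL)\in\mathcal U_a,\qquad B(c)=S\|U\|_{L^2(\Omega)} .
\]

In both settings $\beta(\bu)\le B(c)$. For bounded $c$, the norms $\|\bu\|_{L^6(Q_2(x_0))}$ are bounded independently of $a$ and $x_0$. The number $c^*$ is defined so that
\begin{equation}\label{cstar}
c^2>4M\big(1+B(c)^2\big)\qquad\text{for all }c>c^* .
\end{equation}

\begin{lemma}\label{lem-approx}
Fix $c_1>c^*$. For all sufficiently large $a$, the approximate problem with $m\equiv1$ has a solution with the following properties.
\begin{itemize}
\item[(a)] If $\theta_0>0$: $\ \varepsilon=0$, $0<c<c_1$, $\max_{\overline\Omega}T(0,\cdot)=\theta_0$, and $T\le\theta_0$ for $x>0$.
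\item[(b)] If $\theta_0=0$: $\ \varepsilon\in(0,1)$, $c=c_1$, and $\max_{\overline\Omega}T(0,\cdot)=\frac12$.
\end{itemize}
\end{lemma}

\begin{proof}
We introduce a parameter $t\in[0,1]$. In case (a) let $(c,\varepsilon)=(tc_1,0)$, and let $m$ be the indicator function of $\{x<0\}$. In case (b) let $(c,\varepsilon)=(c_1,1-t)$ and $m\equiv1$.

Let $X=L^4(D_a)\times L^4(D_a)\times\mathcal U_a$. For $\sigma\in[0,1]$ and $(\hat T,\hat Z,\hat\bu)\in X$, define $\Lambda_{\sigma,t}(\hat T,\hat Z,\hat\bu)=(T,Z,\bu)$ as follows.
\begin{itemize}
\item $T$ and $Z$ solve \eqref{trunc} with drift $\sigma\hat\bu$ and with $F=\sigma mf(\hat T,1-\hat Z)$.
\item For Theorem \ref{th-main}, $\bu$ solves \eqref{trunc-u} with convection term $\sigma(\hat\bu\cdot\nabla)\bu$ and force $\sigma\hat T\br$. For Theorem \ref{th-shear}, $\bu=\bu^a$.
\end{itemize}
These problems are linear. They are coercive on $H_a$ and $\mathcal V_a$, because $c\ge0$ and $\hat\bu\in\mathcal U_a$. By the Lax-Milgram theorem they are uniquely solvable, and their solutions depend continuously in $H^1$ on $(\sigma,t,\hat T,\hat Z,\hat\bu)$ and are bounded on bounded sets. Since $H^1(D_a)$ embeds compactly in $L^4(D_a)$, the map $\Lambda$ is continuous and compact.

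Lemma \ref{lem-energy}, applied with $\sigma m$ and $\sigma\bu$, and the proof of Lemma \ref{lem-fluid} show that all fixed points lie inside a ball of $X$ independent of $\sigma$ and $t$. The map $\Lambda_{0,t}$ is constant. Hence $\mathrm{Id}-\Lambda_{1,t}$ has degree one in this ball. The continuation theorem of Leray and Schauder \cite{LS} states that, for a compact family with nonzero degree and no fixed points on the boundary, the fixed point set contains a connected subset of $[0,1]\times X$ that meets both $t=0$ and $t=1$. Let $\mathcal C$ be such a subset for the family $\Lambda_{1,t}$.

By Lemma \ref{lem-local}, the functions $T$ occurring in $\mathcal C$ are bounded in $C^{1/2}(\overline{Q_1(0)})$, uniformly in $a$. Hence
\[
N=\max_{\overline\Omega}T(0,\cdot)
\]
is continuous on $\mathcal C$. At $t=0$ we have $N=1$, by Lemma \ref{lem-energy}. At $t=1$ we have $(c,\varepsilon)=(c_1,0)$. Then Lemma \ref{lem-weight} and \eqref{cstar} give
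\[
\int_{Q_1(0)}T^2\le Ce^{-2\lambda(a-1)},
\]
where $C$ and $\lambda>0$ are independent of $a$ and of the solution. Together with the H\"older bound, this shows that $N\to0$ at $t=1$ as $a\to\infty$, uniformly over all solutions. For large $a$, the function $N$ therefore takes the value $\theta_0$ in case (a), or $\frac12$ in case (b), at a point of $\mathcal C$ with $0<t<1$. This proves (b).

In case (a), let $\varphi=(T-\theta_0)_+$ for $x>0$ and $\varphi=0$ for $x\le0$. Since $N=\theta_0$, we have $\varphi\in H_a$. Also $F\varphi=0$ by the choice of $m$. Thus \eqref{trunc} gives
\[
\|\nabla\varphi\|^2+c\int_{\{x=a\}}\Big(\frac{\varphi^2}2+\theta_0\varphi\Big)\,dy=0 .
\]
Hence $T\le\theta_0$ for $x>0$. In particular $f(T,Y)=0$ there, and we may replace $m$ by $1$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{th-main} and \ref{th-shear}]
\textit{Passage to the limit.} In case (a), apply Lemma \ref{lem-approx} with $c_1=c^*+1/k$. In case (b), given $c\ge c^*$, apply it with $c_1=c+1/k$. We obtain solutions $(c_k,T_k,Z_k,\bu_k)$ in channels of lengths $a_k\to\infty$. Along a subsequence $c_k\to c$. In case (a) we have $0<c\le c^*$, by Lemma \ref{lem-lower}.

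By Lemma \ref{lem-local}, we may assume that $T_k\to T$ and $Z_k\to Z$ locally uniformly in $\overline D$ and weakly in $W^{2,3}_{\rm loc}(\overline D)$. The limits are bounded in $W^{2,3}(Q_1(x_0))$ uniformly in $x_0$. For Theorem \ref{th-main}, we extend $\bu_k$ by zero. By \eqref{fluid} we may assume that $\bu_k\to\bu$ weakly in $H_0^1(D)$ and strongly in $L^4_{\rm loc}(\overline D)$. For Theorem \ref{th-shear}, the limit flow is $U\ex$.

The limit is a weak solution of \eqref{eq-TY}, and of \eqref{eq-NS} in the first setting. It satisfies $T\ge0$, $0\le Z\le1$, $\bar u_1=0$, and
\[
\nabla T,\nabla Z\in L^2(D),\qquad f(T,Y)\in L^1(D).
\]
For Theorem \ref{th-main} we also have $\|\bu\|_{H^1(D)}^2\le Kc$. The force $T\br$ is bounded. The usual bootstrap with local estimates for the Stokes system \cite[Chapters IV and IX]{G} and for the Neumann problem \cite{ADN} now shows that $T$, $Z$ and $\bu$ are bounded in $C^2(\overline D)$. It follows that $\nabla T$, $\nabla Z$ and $f(T,Y)$ tend to zero uniformly as $|x|\to\infty$. For Theorem \ref{th-main}, so does $\bu$. From now on, integrals and norms are taken over $D$.

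\medskip
\textit{The limits at infinity.} By \eqref{flux}, the limit satisfies $J_T=J_Z$ and $J_T'=-\overline{f(T,Y)}\in L^1(\R)$. Moreover $J_T-c\bar T\to0$ and $J_Z-c\bar Z\to0$ as $|x|\to\infty$. Since $c>0$, the functions $T$ and $Z$ converge uniformly to common constants $\theta_\pm\in[0,1]$ as $x\to\pm\infty$, and
\begin{equation}\label{total}
c|\Omega|(\theta_--\theta_+)=\int f(T,Y).
\end{equation}
Also $f(\theta_\pm,1-\theta_\pm)=0$, so $\theta_\pm\in[0,\theta_0]\cup\{1\}$. In case (a), \eqref{flux} gives $J_T=0$ for $x>0$, and hence $\theta_+=0$.

Multiply the equation of $W\in\{T,Z\}$ by $W$, integrate over $|x|<R$, and let $R\to\infty$. The boundary terms $\int_\Omega u_1W^2\,dy$ tend to zero because $\bar u_1=0$. We obtain
\begin{equation}\label{global}
\kappa\|\nabla W\|^2=\int f(T,Y)W-\frac{c|\Omega|}2(\theta_-^2-\theta_+^2).
\end{equation}
If $f(T,Y)\equiv0$, then \eqref{total} and \eqref{global} give $T\equiv\theta_+$. This contradicts the normalization. Indeed, $\max T(0,\cdot)=\theta_0>0=\theta_+$ in case (a), while $\max T(0,\cdot)=\frac12\notin\{0,1\}$ in case (b). Hence $\int f(T,Y)>0$ and $\theta_->\theta_+$.

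In case (a) we conclude that $\theta:=\theta_-\in(0,\theta_0]\cup\{1\}$. In case (b) we conclude that $\theta_+=0$ and $\theta_-=1$. This proves (a) and (b) in both theorems. The two remaining assertions concern Theorem \ref{th-main}.

\medskip
\textit{Non-planarity.} The field $\bh$ in \eqref{force} belongs to $L^2(D)$. Test \eqref{eq-NS} with $\bu_k$ and let $k\to\infty$. This gives
\[
\nu\|\nabla\bu\|^2=\int\bh\cdot\bu .
\]
Suppose that $T$ and $Y$ depend only on $x$. By \eqref{eq-TY}, $u_1T'$ then depends only on $x$. It has zero mean over $\Omega$, so it vanishes. Thus $\bh\cdot\bu=-(\br'\cdot y)\,u_1T'=0$, and $\bu=0$. Now $T\br=\nabla p$ forces $T'\br'=0$. As $T$ is not constant, $\br'=0$.

\medskip
\textit{Complete burning.} Suppose that $\theta\le\theta_0$ in case (a), and that $f(T,Y)\le k_0(T-\theta_0)_+^2$ along the solution. Below, $C$ depends only on $\Omega$. Put $q=\overline{u_1\tilde T}$. Since $J_T$ is nonincreasing and $J_T(-\infty)=c\theta$, we have $\bar T'+c(\bar T-\theta)\le q$. Hence
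\[
\bar T(x)-\theta\le\int_{-\infty}^xe^{-c(x-s)}|q(s)|\,ds .
\]
By Young's inequality and $\|\bu\|^2\le Kc$,
\[
\|(\bar T-\theta)_+\|_{L^2(\R)}^2\le\frac{\|q\|_{L^1(\R)}^2}{2c}\le\frac Cc\,\|\bu\|^2\|\nabla T\|^2\le CK\|\nabla T\|^2 .
\]
Together with the Poincar\'e inequality for $\tilde T$, this gives
\begin{equation}\label{burn-a}
\int f(T,Y)\le k_0\|(T-\theta)_+\|^2\le Ck_0(1+K)\|\nabla T\|^2 .
\end{equation}

On the other hand, \eqref{global} gives $d\|\nabla Z\|^2\le\int f(T,Y)$. The function $V$ tends to zero at both ends and satisfies
\[
-cV_x+\bu\cdot\nabla V-\Delta V=(1-d)\Delta Z .
\]
Multiplying by $V$ gives $\|\nabla V\|\le|1-d|\,\|\nabla Z\|$. Therefore $\|\nabla T\|^2\le2\gamma\int f(T,Y)$. Since $\int f(T,Y)>0$, this and \eqref{burn-a} imply $2Ck_0\gamma(1+K)\ge1$. Thus \eqref{burn} with $k_\Omega=1/(4C)$ forces $\theta=1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADN} S. Agmon, A. Douglis and L. Nirenberg, Estimates near the boundary for solutions of elliptic partial differential equations satisfying general boundary conditions I, \textit{Comm. Pure Appl. Math.} 12 (1959), 623--727.

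\bibitem{BCR} H. Berestycki, P. Constantin and L. Ryzhik, Non-planar fronts in Boussinesq reactive flows, \textit{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 23 (2006), 407--437.

\bibitem{BLL} H. Berestycki, B. Larrouturou and P.-L. Lions, Multi-dimensional travelling-wave solutions of a flame propagation model, \textit{Arch. Rational Mech. Anal.} 111 (1990), 33--49.

\bibitem{BNS} H. Berestycki, B. Nicolaenko and B. Scheurer, Traveling wave solutions to combustion models and their singular limits, \textit{SIAM J. Math. Anal.} 16 (1985), 1207--1242.

\bibitem{BN} H. Berestycki and L. Nirenberg, Travelling fronts in cylinders, \textit{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 9 (1992), 497--572.

\bibitem{CKR} P. Constantin, A. Kiselev and L. Ryzhik, Fronts in reactive convection: bounds, stability, and instability, \textit{Comm. Pure Appl. Math.} 56 (2003), 1781--1803.

\bibitem{CLR} P. Constantin, M. Lewicka and L. Ryzhik, Travelling waves in two-dimensional reactive Boussinesq systems with no-slip boundary conditions, \textit{Nonlinearity} 19 (2006), 2605--2615.

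\bibitem{Da} E. B. Davies, Explicit constants for Gaussian upper bounds on heat kernels, \textit{Amer. J. Math.} 109 (1987), 319--333.

\bibitem{Du} A. Ducrot, Multi-dimensional combustion waves for Lewis number close to one, \textit{Math. Methods Appl. Sci.} 30 (2007), 291--304.

\bibitem{G} G. P. Galdi, \textit{An Introduction to the Mathematical Theory of the Navier-Stokes Equations. Steady-State Problems}, 2nd ed., Springer, 2011.

\bibitem{HR} F. Hamel and L. Ryzhik, Travelling waves for the thermodiffusive system with arbitrary Lewis numbers, \textit{Arch. Ration. Mech. Anal.} 195 (2010), 923--952.

\bibitem{LRZ} Z. Lei, X. Ren and Q. S. Zhang, A Liouville theorem for axi-symmetric Navier-Stokes equations on $\R^2\times\mathbb T^1$, arXiv:1911.01571.

\bibitem{LS} J. Leray and J. Schauder, Topologie et \'equations fonctionnelles, \textit{Ann. Sci. \'Ecole Norm. Sup.} 51 (1934), 45--78.

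\bibitem{L} M. Lewicka, Existence of traveling waves in the Stokes-Boussinesq system for reactive flows, \textit{J. Differential Equations} 237 (2007), 343--371.

\bibitem{LM} M. Lewicka and P. B. Mucha, On the existence of traveling waves in the 3D Boussinesq system, \textit{Comm. Math. Phys.} 292 (2009), 417--429.

\bibitem{RZ} L. Ryzhik and A. Zlato\v s, KPP pulsating front speed-up by flows, \textit{Commun. Math. Sci.} 5 (2007), 575--593.

\end{thebibliography}

\end{document}
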